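\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\C{\mathbb C}
\newcommand\K{\mathbb K}
\newcommand\M{\mathbb M}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cW{\mathcal W}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ot{\otimes}
\newcommand\rng{\operatorname{rng}}
\newcommand\rk{\operatorname{rk}}
\newcommand\spn{\operatorname{span}}
\newcommand\step[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title[Uhlhorn's theorem in higher codimension]{Orthogonality preserving
transformations into spaces of larger dimension:\\
Uhlhorn's theorem in higher codimension}
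\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study transformations which send orthogonal rays of an $n$-dimensional
complex inner product space to orthogonal rays of an $m$-dimensional one. No
injectivity, continuity or measurability is assumed. For Hilbert spaces, large
$n$ and $m\le 2n-2$, every such transformation is shown to consist of a Wigner
symmetry and a remainder with values in the other $m-n$ dimensions. The bound
$2n-2$ is sharp. There is an analogue for indefinite spaces with a fixed number
of negative squares. Both results follow from our main theorem, which treats
$m\le Rn$ for any fixed $R$ and produces a Wigner symmetry coupled to an
auxiliary system of dimension at most $R$. For arbitrary indefinite inner
products we prove a local version.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

The pure states of a quantum system are the rays of a complex Hilbert space, and
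two of them can be told apart with certainty exactly when they are orthogonal.
Uhlhorn \cite{Uhlhorn} discovered that this relation alone determines the
symmetries of the system. In dimension at least 3, a bijection of the rays which
preserves orthogonality in both directions is a Wigner symmetry, that is, it is
induced by a unitary or antiunitary operator.

Van den Broek \cite{Broek} and Moln\'ar \cite{Molnar} carried this theorem over
to indefinite inner product spaces, and \v Semrl \cite{SemrlQ} to quaternionic
ones. Much of the later work has been aimed at removing hypotheses; see
\cite{SemrlP,RodmanSemrl} for the indefinite setting. For a Hilbert space of
finite dimension at least 3, every transformation of the rays into themselves
which preserves orthogonality in one direction is a Wigner symmetry
\cite{FKKS,PV}. In separable spaces it is enough to add that one orthonormal
basis goes to an orthonormal basis \cite{SemrlG}.

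In all these theorems the image fills the target space. As Moln\'ar recalls in
\cite{Molnar}, Uhlhorn had already asked, on physical grounds, for
transformations between different spaces to be considered. If the target is
larger, as it is when one system is encoded in another, the situation changes.
A single extra dimension can receive any set of rays no two of which are
orthogonal. The map $x\mapsto x\ot a(x)$ preserves orthogonality for every choice
of the nonzero vectors $a(x)$. If the target is large enough, there are even
orthogonality preserving maps with finite range: cut the projective space into
small pieces and give each piece its own basis vector. We know of no structure
theorem for arbitrary maps into a space of larger dimension.

Such theorems do exist for special classes of maps. For quantum channels see,
for example, \cite[Appendix A]{VK}. For holomorphic maps the question belongs to
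CR geometry. Faran's linearity theorem \cite{Faran}, in the form given to it by
Gao and Ng \cite[Theorem 1.1]{GN}, describes the local holomorphic orthogonality
preserving maps from an $n$-dimensional indefinite space into a space of
dimension at most $2n-3$. The gaps which occur beyond this bound are the subject
of the conjectures recently settled by Wang, Yue and Zhou \cite{WYZ}. These
arguments depend on holomorphy throughout. The purpose of this paper is to show
that in large dimension the rigidity comes from orthogonality alone.

By a \emph{Hermitian space} we mean a finite dimensional complex vector space
with a nondegenerate Hermitian form $(\cdot,\cdot)$. Its \emph{index} is the
number of negative squares of the form, so Hilbert spaces are those of index 0.
The usual inner product of $\C^p$ is written $\la\cdot,\cdot\ra$. A subset of a
Hermitian space is \emph{thin} if some nonzero polynomial in the coordinates and
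their conjugates vanishes on it. Otherwise it is \emph{thick}, that is, dense in
the real Zariski topology.

Given a transformation from the rays of $V$ to the rays of $W$, we pick for each
$x\ne0$ a nonzero vector $Tx$ in the image of the ray of $x$, and we put $T0=0$.
Our hypothesis is that, for all $x,y\in V$,
\begin{equation}\label{E:hyp}
(x,y)=0\ \Longrightarrow\ (Tx,Ty)=0,\qquad
(x,x)>0\ \Longrightarrow\ (Tx,Tx)\ne0 .
\end{equation}
The second condition rules out maps into an isotropic subspace. It is automatic
if $W$ is a Hilbert space, and also if orthogonality is preserved in both
directions.

\begin{mainthm}
For all integers $R\ge1$ and $\kappa\ge0$ there is an $n_0$ with the following
property. Let $V,W$ be Hermitian spaces of index at most $\kappa$ with
$\dim V=n\ge n_0$ and $\dim W=m\le Rn$, and let $T$ satisfy \eqref{E:hyp}.

Then there exist integers $p,q\ge0$ with $1\le p+q\le R$, functions
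$a:V\to\C^p$ and $b:V\to\C^q$, a thin set $Z\subset V$ and a thick set
$G\subset V\setminus Z$ of positive vectors such that
\begin{equation}\label{E:form}
(Tx,Ty)=(x,y)\la a(x),a(y)\ra+(y,x)\la b(x),b(y)\ra
\end{equation}
for all $x\in V\setminus Z$ and $y\in G$.

Moreover, with $\rho=p+q$ we have $m\ge\rho n-2\binom\rho2$, and
$m\ge\rho n-\binom\rho2$ if $V$ is a Hilbert space.
\end{mainthm}

For Hilbert spaces this says that, up to an isometry, $T$ is given on $G$ by
\begin{equation}\label{E:xi}
\xi(x)=\bigl(x\ot a(x)\bigr)\oplus\bigl(\bar x\ot b(x)\bigr).
\end{equation}
This is a Wigner symmetry coupled to an auxiliary system whose state may depend
on $x$ in any way. For almost every other $x$, the projections of $Tx$ and
$\xi(x)$ onto the span of the image of $G$ still agree. Conversely, every map
\eqref{E:xi} preserves orthogonality.

Below the dimension at which $\rho=2$ becomes possible, no exceptional set is
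needed and we get a complete description. A conjugate-linear operator $U$ is
called an isometry if $(Ux,Uy)=(y,x)$ for all $x,y$.

\begin{corollary}\label{C:gap}
For every $\kappa\ge0$ there is an $n_0$ with the following property. Let $V,W$
be Hermitian spaces, both of index $\kappa$, of dimensions $n\ge n_0$ and $m$.
Suppose that
\[
m\le2n-2\quad\text{if }\kappa=0,\qquad m\le2n-3\quad\text{if }\kappa>0 .
\]
If $T$ satisfies \eqref{E:hyp}, then there is a linear or conjugate-linear
isometry $U:V\to W$ such that
\begin{equation}\label{E:split}
Tx=c(x)\,Ux+g(x),\qquad c(x)\in\C,\quad g(x)\in(\rng U)^\perp,
\end{equation}
for every $x\in V$. The isometry is unique up to a scalar of modulus one. In
every orthogonal basis of $V$, all but at most $m-n$ vectors satisfy
$Tx\in\C Ux$.

For $\kappa=0$ and $\kappa=1$ the bounds on $m$ cannot be raised.
\end{corollary}

A map \eqref{E:split} preserves orthogonality if and only if $g$ does. The
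function $g$ may vanish, and it has only $m-n$ dimensions at its disposal. For
example, if $m=n+1$ the condition on $g$ is just that its support contains no
orthogonal pair.

Finally we turn to the forms considered in \cite{Molnar}. These are the forms
$(x,y)_\eta=\la\eta x,y\ra$ on a Hilbert space over $\K=\mathbb R$ or $\C$, where
$\eta$ is any invertible operator. In this generality discontinuous ring
homomorphisms have to be allowed. For instance, if $\delta$ is a derivation of
$\mathbb R$, then $x\mapsto(x,\delta x)$ sends orthogonal vectors of
$\mathbb R^n$ to orthogonal vectors of the hyperbolic space
$\mathbb R^n\oplus\mathbb R^n$. We obtain a local result, in the spirit of
Dvoretzky's theorem. Two subspaces are said to be \emph{in duality} if the form
is nondegenerate on their product.

\begin{theorem}\label{T:eta}
For every real $R\ge1$ and integer $j\ge3$ there is an $n_0$ with the following
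property. Let $V,W$ be Hilbert spaces over $\K$ with $\dim V=n\ge n_0$ and
$\dim W\le Rn$, and let $\eta,\eta'$ be invertible operators on $V,W$. Suppose
that a ray transformation $T$ satisfies
\[
(x,y)_\eta=0\quad\Longleftrightarrow\quad(Tx,Ty)_{\eta'}=0\qquad(x,y\in V).
\]
Then there exist $j$-dimensional subspaces $F,F'\subset V$ in duality, an integer
$1\le\rho\le R$, a unital ring homomorphism $\sigma:\K\to M_\rho(\K)$ and
functions $a:F\to\K^\rho$, $b:F'\to\K^\rho$ such that
\[
(Tx,Ty)_{\eta'}=\bigl\la\sigma\bigl((x,y)_\eta\bigr)a(x),\,b(y)\bigr\ra
\qquad(x\in F,\ y\in F').
\]
\end{theorem}

The proofs have three parts. A combinatorial rank argument finds subspaces on
which the spare dimensions of the target play no role. On these subspaces we can
apply Gleason's theorem, as was done for equal dimensions in \cite{PV,SemrlG}.
Finally, the local formulas are joined together by treating arbitrary functions,
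modulo thin sets, as vectors of polynomials.

\begin{remark}
The value of $n_0$ given by the proofs is enormous, and we do not know the least
one. Our results therefore do not contain the holomorphic theorems quoted above,
which are local and hold in small dimensions too. By the example with finite
range, some bound on $m$ is necessary, but we do not claim that linear growth is
the limit. We have not proved that the set $G$ in the Main Theorem is large in
measure, and we leave open whether Theorem~\ref{T:eta} has a global version.
\end{remark}

\section{Proofs}

We begin with some linear algebra. Let $W$ carry a sesquilinear form, not
necessarily Hermitian. For subspaces $X,Y$ we write $\rk(X,Y)$ for the rank of
the form on $X\times Y$, and $X\perp Y$ if this rank is 0. Two elementary facts
will be used repeatedly.
\begin{itemize}
\item[(A)] If $X_i\perp Y_l$ whenever $i\ne l$, then
$\rk(\sum X_i,\sum Y_i)\ge\sum\rk(X_i,Y_i)$.
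\item[(B)] Let $X_0,Y_0$ be in duality. Let $\pi,\pi'$ be the idempotents with
ranges $X_0,Y_0$ determined by $u-\pi u\perp Y_0$ and $X_0\perp v-\pi'v$. If
$X\supset X_0$, $Y\supset Y_0$ and $\rk(X,Y)=\dim X_0$, then
$(u,v)=(\pi u,v)=(\pi u,\pi'v)$ for all $u\in X$, $v\in Y$.
\end{itemize}

\begin{lemma}\label{L:extract}
For every real $R>0$ and integer $s\ge1$ there is an integer $N(R,s)\ge s$ with
the following property. Let $N\ge N(R,s)$. Let $X_I,Y_I$, for
$I\subset\{1,\dots,N\}$, be subspaces of $W$ which increase with $I$. Put
$r(I,J)=\rk(X_I,Y_J)$, and suppose that $r(I,J)\le RN$ always, and that
$r(I,J)=0$ whenever $I\cap J=\emptyset$.

Then there are a set $D$ of $s$ indices and an integer $\rho\le R$ such that
\[
r(I,J)\le\rho\,|I\cap J|\qquad(I,J\subset D).
\]
Moreover, $\rho=r(I,J)$ for some $I,J\subset\{1,\dots,N\}$ with $|I\cap J|=1$.
\end{lemma}

\begin{proof}
Write $I+i$ for $I\cup\{i\}$. By (A), if $I,J,D_1,D_2,\dots$ are pairwise
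disjoint, then
\begin{equation}\label{E:super}
\sum_\nu r(I\cup D_\nu,J\cup D_\nu)\le RN .
\end{equation}
Put $\theta=\frac12\bigl(1-R/(\lfloor R\rfloor+1)\bigr)>0$. Choose a prime
$l\ge s$ with $l>(4R/\theta+R)s$, let $d=sl$, and choose $\varepsilon>0$ with
$d2^d\varepsilon<\frac12(\theta/2)^d$. We assume that $N$ is large in terms of
these numbers.

Let $f(t)$ be the mean of $r(I+i,J+i)$ over all disjoint $I,J,\{i\}$ with
$|I|=|J|=t$. The function $f$ is nondecreasing, and \eqref{E:super} gives
$f(t)\le2R$ for $t\le N/4$. Hence $f(t+d)-f(t)\le\varepsilon$ for some
$t\le2Rd/\varepsilon$.

Choose disjoint sets $I^*,J^*,D^*$ of sizes $t,t,d$ uniformly at random, and put
$\rho_i=r(I^*+i,J^*+i)$ for $i\notin I^*\cup J^*$. We claim that with positive
probability the following three statements all hold.
\begin{itemize}
\item[(i)] $\rho_i\le R$ for all $i\in D^*$.
\item[(ii)] $r(I^*\cup D^*,J^*\cup D^*)\le4Rd/\theta$.
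\item[(iii)] $r(I^*\cup I,J^*\cup J)=\rho_i$ whenever $I,J\subset D^*$ and
$I\cap J=\{i\}$.
\end{itemize}
Fix $I^*,J^*$. By \eqref{E:super}, at least $\theta N$ indices satisfy
$\rho_i\le R$, so (i) has probability at least $(\theta/2)^d$. These indices
contain at least $\theta N/(2d)$ disjoint sets of size $d$. Applying
\eqref{E:super} to a random family of such sets, we see that the conditional mean
of the left side of (ii), given (i), is at most $2Rd/\theta$. So (i) and (ii)
hold together with probability at least $\frac12(\theta/2)^d$.

It suffices to check (iii) when $I\cup J=D^*$. There are fewer than $d2^d$ ways
of placing $I$ and $J$ in $D^*$. For each of them the difference of the two sides
is a nonnegative integer with mean at most $f(t+d)-f(t)\le\varepsilon$. Thus
(iii) fails with probability at most $d2^d\varepsilon$, and the claim follows.

Fix sets satisfying (i)--(iii). For $i\in D^*$ choose subspaces of $X_{I^*+i}$
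and $Y_{J^*+i}$ of dimension $\rho_i$ in duality, and let $\pi_i$ be the
corresponding idempotent $\pi$ from (B). Consider the form
\[
\gamma(u,v)=(u,v)-\sum_{i\in D^*}(\pi_iu,v).
\]
Let $I,J\subset D^*$, $u\in X_{I^*\cup I}$ and $v\in Y_{J^*\cup J}$. If
$i\notin I$, then $\pi_iu=0$. If $i\notin J$, then $\rng\pi_i\perp v$. So only
the indices $i\in I\cap J$ contribute to the sum. By (iii) and (B), it follows
that $\gamma(u,v)=0$ whenever $|I\cap J|\le1$.

Identify $D^*$ with $\{1,\dots,s\}\times\mathbb F_l$. The graphs of the affine
functions are $l^2$ subsets of size $s$, any two of which have at most one point
in common. By (i) and (ii), the rank of $\gamma$ on
$X_{I^*\cup D^*}\times Y_{J^*\cup D^*}$ is at most $(4R/\theta+R)d<l^2$. Applying
(A) to $\gamma$, we find a graph $D$ such that $\gamma$ vanishes on
$X_{I^*\cup D}\times Y_{J^*\cup D}$. For $I,J\subset D$ we then have
$r(I,J)\le\sum_{i\in I\cap J}\rho_i$. Take $\rho=\max_{i\in D}\rho_i$.
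\end{proof}

Now let $V$ be a Hermitian space. A \emph{frame} is a sequence of vectors with
$(x_i,x_l)=\delta_{il}$. A subspace $F$ is \emph{positive} if the form is
positive definite on it, and we then identify $F$ with the orthogonal projection
$P_F$. The word polynomial means a polynomial in coordinates and their
conjugates.

We extend the terms thin and thick to the following manifolds: the frames of a
given length, the positive subspaces of a given dimension, unit spheres of
positive subspaces, and products of these. A subset is thin if it is annihilated
by a polynomial that does not vanish on the whole manifold. All these manifolds
are connected and real analytic, being orbits of connected groups. Hence finite
unions of thin sets are thin. Products of thick sets are thick. A set of rays in
a positive subspace is thin in the sphere if and only if it is thin in the
subspace, as one sees by homogenizing. \emph{Generic} will mean ``outside some
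thin set''. We write $T[L]$ for the linear span of $T(L)$.

\begin{lemma}\label{L:local}
Let $j\ge3$, and let $V,W,T$ be as in the Main Theorem, with $n$ large in terms
of $R,\kappa,j$. Then there is a thick family of positive $j$-dimensional
subspaces $F$ such that \eqref{E:form} holds for all $x,y\in F$. Here $p,q,a,b$
depend on $F$, and $p+q\le R$.
\end{lemma}

\begin{proof}
A \emph{system} consists of vectors $x_1,\dots,x_s$ and $y_1,\dots,y_s$ with
$(x_i,y_l)=\delta_{il}$. A system of length one is a \emph{dual pair}. In this
proof we admit only systems with $y_i=x_i$, that is, frames. We keep both letters
in Steps 1 and 2 because these steps will be used again for Theorem~\ref{T:eta}.

To a system we attach the subspaces
\[
X_I=T[\spn\{x_i:i\in I\}],\qquad Y_J=T[\spn\{y_i:i\in J\}].
\]
They are orthogonal when $I\cap J=\emptyset$. We speak of a
\emph{$\rho$-system} if $\rk(X_I,Y_J)\le\rho|I\cap J|$ for all $I,J$. By
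\eqref{E:hyp} there are no $0$-systems of positive length.

\step{Step 1. Choice of a subspace.} Put $s_0=1$. Given $s_{\rho-1}$, define
\begin{gather*}
k=\max\{N(\rho-\tfrac12,s_{\rho-1}),\,2(j+\kappa+3)\},\qquad
d=N(\rho k,s_{\rho-1}),\\
\tau=4kd,\qquad M=(2\tau+1)d,\qquad s_\rho=Mk .
\end{gather*}
For large $n$ we have $m\le(R+\frac12)(n-\kappa)$. By Lemma~\ref{L:extract},
every frame of length $n-\kappa$ then contains an $R$-system of length $s_R$.
A generic long frame has no subframe in a given thin set, so the $R$-systems of
length $s_R$ form a thick set. Let $\rho$ be the least integer for which the
$\rho$-systems of length $s_\rho$ form a thick set. Then $1\le\rho\le R$. From
now on $k,d,\tau,M$ are the numbers belonging to this $\rho$.

Fix a thin family of positive $j$-dimensional subspaces. We have to find an $F$
outside it. Choose a nonzero polynomial on the frames of length $s_{\rho-1}$
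which vanishes on all $(\rho-1)$-systems. Choose also a nonzero polynomial on the
frames of length $j$ which vanishes on all frames spanning a member of the given
family. Call a frame \emph{free} if neither polynomial vanishes on any of its
subframes, taken in any order. The frames of a given length which are not free
form the zero set of a nonzero polynomial. It suffices to find an $F$ spanned by
a free frame.

Take a free $\rho$-system of length $Mk$ and divide it into $M$ \emph{blocks} of
length $k$. Let $C_\beta$ and $C_\beta'$ be the spans of the $x_i$ and of the
$y_i$ in block $\beta$. For a set $I$ of blocks and a subspace $L$ put
\[
X(I,L)=T\Bigl[L+\sum_{\beta\in I}C_\beta\Bigr],\qquad
Y(I,L)=T\Bigl[L+\sum_{\beta\in I}C'_\beta\Bigr].
\]
In this notation a vector stands for its span.

A \emph{witness} for a dual pair $x\in C_\beta$, $y\in C'_\beta$ consists of two
disjoint sets $I,J$ of other blocks such that $|I\cup J|\le d$ and
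\[
\rk\bigl(X(I,x),Y(J,y)\bigr)\ge\rho .
\]
The pair is \emph{strong} if, for every set of at most $\tau$ blocks, it has a
witness avoiding that set. We claim that in some block the pairs which are not
strong form a thin set.

Suppose not. Then we can choose in each block $\beta$ a pair $x_\beta,y_\beta$
which is not strong, in such a way that these $M$ pairs form a free system.
Indeed, a product of thick sets is thick, and some choice of one pair from each
block is free. For each $\beta$ there is a set $B_\beta$ of at most $\tau$ blocks
which meets every witness of $x_\beta,y_\beta$. Join $\beta$ to the other
elements of $B_\beta$. The resulting graph has average degree at most $2\tau$, so
by Tur\'an's theorem it has an independent set of size $M/(2\tau+1)=d$.

Consider the system formed by the $d$ corresponding pairs. All its ranks
$\rk(X_I,Y_J)$ are at most $\rho kd$. Those with $|I\cap J|=1$ are at most
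$\rho-1$, since otherwise some $x_\beta,y_\beta$ would have a witness avoiding
$B_\beta$. By Lemma~\ref{L:extract} the system contains a $(\rho-1)$-system of
length $s_{\rho-1}$. This contradicts freeness and proves the claim.

Fix a block as in the claim and denote its two spaces by $C,C'$. Sets of blocks
will from now on consist of other blocks. Let $Z_C\subset C$ be a proper real
algebraic cone outside which all unit vectors are strong. The rays $x$ with
$C\ominus x\subset Z_C$ lie in another proper algebraic cone. Let $\Omega$ be the
set of unit vectors of $C$ outside both cones. Every $x\in\Omega$ belongs to an
orthonormal basis of $C$ consisting of strong vectors. Every subspace of $C$
which meets $\Omega$ has an orthonormal basis in $\Omega$, since a generic basis
will do.

\step{Step 2. The subspaces $\cE(x)$.} For disjoint sets $I,J$ of blocks we have
\[
\rk\bigl(X(I,C),Y(J,C')\bigr)\le\rho k,
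\]
because we started from a $\rho$-system. Call $I,J$ \emph{full} if equality
holds. Take dual bases $x_1,\dots,x_k$ of $C$ and $y_1,\dots,y_k$ of $C'$
consisting of strong pairs, with mutually disjoint witnesses $I_{(i)},J_{(i)}$.
By (A), the unions of the $I_{(i)}$ and of the $J_{(i)}$ are full. As
$\tau=4kd$, we can thus find three mutually disjoint full pairs $I_\nu,J_\nu$
$(\nu=0,1,2)$, each involving at most $kd$ blocks.

Choose subspaces $X_0\subset X(I_0,C)$ and $Y_0\subset Y(J_0,C')$ of dimension
$\rho k$ in duality, and let $\pi,\pi'$ be as in (B). If $I,J$ are disjoint and
avoid $I_0\cup J_0$, then (B), applied to $X(I\cup I_0,C)$ and $Y(J\cup J_0,C')$,
gives
\begin{equation}\label{E:pi}
(u,v)=(\pi u,\pi'v)\qquad\bigl(u\in X(I,C),\ v\in Y(J,C')\bigr).
\end{equation}

From now on witnesses are taken to avoid $I_0,J_0,I_1,J_1$. We may still require
a witness to avoid $2kd$ further blocks. For any dual bases of strong pairs with
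mutually disjoint witnesses, put
\[
E_i=\pi X(I_{(i)},x_i),\qquad F_i=\pi'Y(J_{(i)},y_i).
\]
By \eqref{E:pi} we have $E_i\perp F_l$ for $i\ne l$, and $\rk(E_i,F_i)\ge\rho$.
Since $\dim X_0=\dim Y_0=\rho k$, it follows that all these spaces have dimension
$\rho$, that $X_0=\bigoplus E_i$ and $Y_0=\bigoplus F_i$, and that $E_1$ is the
annihilator of $F_2+\dots+F_k$ in $X_0$.

Consequently $E_1$ depends only on the ray of $x_1$. Indeed, take a second
witness, possibly for another strong pair with the same first ray, and choose the
witnesses of the pairs $x_i,y_i$ $(i\ge2)$ disjoint from both. The second version
of $E_1$ is again orthogonal to $F_2,\dots,F_k$ and has rank at least $\rho$
against $Y_0$, so it equals the first. We write $\cE(x_1)=E_1$ and, in the same
way, $\cF(y_1)=F_1$. Using disjoint witnesses in \eqref{E:pi}, we see that
\begin{equation}\label{E:EF}
\begin{gathered}
\cE(x)\perp\cF(y)\quad\text{if }(x,y)=0,\\
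\cE(x),\cF(y)\text{ are in duality if $x,y$ is a strong pair.}
\end{gathered}
\end{equation}
Also $\pi Tx\in\cE(x)$ and $\pi'Ty\in\cF(y)$. In the present case $\cE(x)$ is
defined for every $x\in\Omega$.

\step{Step 3. A positive form.} Now we use that $C'=C$, that $Y(I,L)=X(I,L)$, and
that the form of $W$ is Hermitian. Both $I_1,J_1$ and $J_1,I_1$ are full, so by
\eqref{E:pi} the map $\pi$ sends each of $X(I_1,C)$ and $X(J_1,C)$ onto $X_0$.
Let $\lambda:X_0\to X(J_1,C)$ be a linear right inverse of $\pi$, and define
\[
h(w,z)=(w,\pi'\lambda z)\qquad(w,z\in X_0).
\]
Let $J$ avoid $I_0,J_0,I_1,J_1$, let $v\in X(J,C)$ and put $v'=\lambda\pi v$. For
$w\in X(I_1,C)$, \eqref{E:pi} gives
\[
(v,w)=(\pi v,\pi'w)=(\pi v',\pi'w)=(v',w).
\]
Taking conjugates and using \eqref{E:pi} again, we get
$(\pi w,\pi'v)=(\pi w,\pi'v')$ for all such $w$. Hence $\pi'v=\pi'\lambda\pi v$.
Therefore, for disjoint $I,J$ avoiding $I_0,J_0,I_1,J_1$,
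\begin{equation}\label{E:h}
(u,v)=h(\pi u,\pi v)\qquad\bigl(u\in X(I,C),\ v\in X(J,C)\bigr).
\end{equation}
Applying this to $I_2,J_2$ and to $J_2,I_2$, we see that $h$ is Hermitian and
nondegenerate. For the rest of the proof, orthogonality in $X_0$ refers to $h$.
By \eqref{E:h}, if $x,y\in\Omega$ are orthogonal, then so are $\cE(x),\cE(y)$.
Moreover, $\pi Tx$ is orthogonal to $\cE(y)$ for every $x\in C$ and every
$y\in\Omega$ with $x\perp y$.

We have $\rk(T[C],T[C])>(\rho-\frac12)k$. Otherwise Lemma~\ref{L:extract} would
give a $(\rho-1)$-system of length $s_{\rho-1}$ inside our block, which is free.
By \eqref{E:h} with $I=J=\emptyset$, the form $h$ therefore has more than
$(\rho-\frac12)k-\kappa$ positive squares. So it has fewer than $k/2+\kappa$
negative ones.

Choose a free orthonormal basis of $C$ contained in $\Omega$. The corresponding
spaces $\cE(x)$ form an orthogonal decomposition of $X_0$. Hence $h$ is positive
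definite on more than $k/2-\kappa\ge j+3$ of them. Select $j+3$ basis vectors with
this property. Let $C^+$ be their span and let $X^+$ be the sum of their spaces
$\cE(x)$. Then $X^+$ is a Hilbert space of dimension $\rho(j+3)$. It contains
$\cE(x)$ for $x\in C^+\cap\Omega$ and $\pi Tx$ for $x\in C^+$, since these are
orthogonal to the spaces belonging to the other basis vectors. Let $e_1,e_2,e_3$
be three of the selected vectors, and let $F$ be the span of the remaining $j$.

\step{Step 4. Application of Gleason's theorem.} For a subspace $L\subset C^+$
meeting $\Omega$, let $\cE(L)$ be the sum of all $\cE(x)$ with
$x\in L\cap\Omega$. Orthogonal subspaces have orthogonal images, and
$\dim\cE(L)\ge\rho\dim L$. So equality holds if $C^+\ominus L$ also meets
$\Omega$. For any subspace $L\subset F$ and $i=1,2,3$ put
\[
\cE_i(L)=\cE(L+\C e_i)\ominus\cE(e_i).
\]
This is a subspace of dimension $\rho\dim L$ in the $\rho j$-dimensional space
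\[
X_F=X^+\ominus\bigl(\cE(e_1)+\cE(e_2)+\cE(e_3)\bigr).
\]
For $i\ne l$ the spaces $\cE_i(L)$ and $\cE_l(F\ominus L)$ are orthogonal, so they
are complementary in $X_F$. As there are three indices, $\cE_i(L)$ does not
depend on $i$. Thus $x\mapsto\cE_1(x)$ sends every orthonormal basis of $F$ to an
orthogonal decomposition of $X_F$. Also $\pi Tx\in\cE_1(x)$ for every nonzero
$x\in F$, because $\pi Tx$ lies in $X_F$ and is orthogonal to $\cE_1(F\ominus x)$.

Let $P(x)$ be the projection of $X_F$ onto $\cE_1(x)$. Gleason's theorem
\cite{Gleason} states that, in dimension at least 3, a nonnegative function on
the unit sphere with constant sum over all orthonormal bases is a Hermitian
quadratic form. Apply it to $x\mapsto h(P(x)v,v)$ for each $v\in X_F$. It follows
that $P(x)=\Psi(P_{\C x})$ for a linear map $\Psi$ from the operators on $F$ to
the operators on $X_F$. By the spectral theorem, $\Psi$ is a unital Jordan
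$*$-homomorphism. Such a map of a full matrix algebra is the direct sum of a
$*$-homomorphism and a $*$-antihomomorphism \cite{JR,Kadison}. Hence $X_F$ can be
identified unitarily with $(F\ot\C^p)\oplus(\bar F\ot\C^q)$, where $p+q=\rho$, so
that $\cE_1(x)=(x\ot\C^p)\oplus(\bar x\ot\C^q)$. Then $\pi Tx$ has the form
\eqref{E:xi}, and \eqref{E:h} gives \eqref{E:form} on $F$.
\end{proof}

The next two lemmas serve to pass from subspaces to the whole space. We take
coordinates in which the form of $V$ is $\sum\pm x_i\bar y_i$, so that
$(\bar x,\bar y)=(y,x)$. Given $p,q$ and a subspace $L\subset V$, put
\[
\M(L)=(L\ot\C^p)\oplus(\bar L\ot\C^q).
\]
With the natural form on $\M(V)$, the right side of \eqref{E:form} is
$(\xi(x),\xi(y))$. Note the following.
\begin{itemize}
\item[(C)] Every $d$-dimensional subspace of $\M(F)$ lies in $\M(L)$ for some
$L\subset F$ with $\dim L\le(p+q)d$.
\end{itemize}

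For a thick subset $G$ of a vector space, let $\cR(G)$ be the space of all
complex functions on $G$, two functions being identified if they differ only on a
thin set. The \emph{essential span} of a vector valued function on $G$ is the
smallest subspace containing its values at generic points. Its dimension equals
that of the span of the components of the function in $\cR(G)$.

Every nonzero element of $\cP=\C[x,\bar x]$ acts invertibly on $\cR(G)$. So
$\cR(G)$ is a vector space over the field of fractions of $\cP$. By choosing a
basis over this field and clearing denominators, we may regard any finite
dimensional subspace of $\cR(G)$ as a subspace of some $\cP^r$, compatibly with
multiplication by rational functions. By a \emph{monomial} of $\cP^r$ we mean a
monomial of $\cP$ times a coordinate vector.

The following estimate is of Macaulay type. For holomorphic polynomials it is due
to Grundmeier and Halfpap \cite{GH}.

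\begin{lemma}\label{L:syz}
Let $G$ be thick in a space $F$. Let $a:G\to\C^p$ and $b:G\to\C^q$ have essential
spans $\C^p$ and $\C^q$. Then the essential span of $\xi$ has codimension at most
$\binom{p+q}2$ in $\M(F)$.
\end{lemma}

\begin{proof}
Regard the components of $a$ and $b$ as elements of $\cP^r$ and fix a monomial
order. The components of $a$ span a space with $p$ distinct leading monomials
$\mu_i$, and those of $b$ span a space with $q$ distinct leading monomials
$\nu_i$. All $x_v\mu_i$ and $\bar x_v\nu_i$ are leading monomials of the space
spanned by the components of $\xi$. For fixed $i$, each of the sets
$\{x_v\mu_i\}_v$ and $\{\bar x_v\nu_i\}_v$ has $\dim F$ elements. Any two of these
$p+q$ sets have at most one element in common. So their union has at least
$(p+q)\dim F-\binom{p+q}2$ elements.
\end{proof}

The next proof uses the degeneration technique familiar from the theory of
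generic initial ideals \cite{Green}. Let $V^*$ be the space of linear forms on
$V$.

\begin{lemma}\label{L:alg}
For all integers $R,\Delta\ge1$ there is a $j_0>\Delta+2$ such that the following
holds for large $n$. Let $\cW\subset\cR(V)$ be a subspace of dimension at most
$Rn$. For a subspace $\Phi\subset V^*$, let $\cA(\Phi)$ be the span of all
$\alpha\in\cR(V)$ for which $\{\ell\in\Phi:\ell\alpha\in\cW\}$ has codimension at
most $\Delta$ in $\Phi$.

Then there is a subspace $\cA\subset\cR(V)$ with $\dim\cA\le R$ such that, for
each $j\ge j_0$, we have $\cA(\Phi)\subset\cA$ for all $j$-dimensional $\Phi$
outside a proper algebraic subset of the Grassmannian.
\end{lemma}

\begin{proof}
In this proof, generic refers to the complex Zariski topology, and $x,\bar x$ are
treated as independent variables. Regard $\cW$ as a subspace of $\cP^r$, contained
in the space of vectors of degree at most $d$. Put $j_1=(R+1)\Delta+2$, and
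consider only subspaces $\Phi$ of dimension at least $j_1$. Each $\alpha$ in the
definition of $\cA(\Phi)$ satisfies $\ell\alpha\in\cP^r$ for two independent
forms $\ell$. Hence $\alpha$ belongs to $\cP^r$ and has degree less than $d$. So
$\dim\cA(\Phi)$ is a constructible function of $\Phi$, and it has a generic value
$c_j$ in each dimension $j$. If $\Phi'\subset\Phi$, then
$\cA(\Phi)\subset\cA(\Phi')$. Thus $c_j$ is nonincreasing.

We show that $c_{j_1}\le R$. Let $Y(\cW)$ be the projective variety of those
$\ell\ne0$ for which $\dim(\cW\cap\ell\cP^r)\ge R+1$. If $\dim\Phi=j_1$ and
$\dim\cA(\Phi)\ge R+1$, then $\Phi$ meets $Y(\cW)$, because $(R+1)\Delta<j_1$. If
this happens for generic $\Phi$, then $Y(\cW)$ meets every $\Phi$ of dimension
$j_1$.

The subspaces of vectors of degree at most $d$ which have this last property and
the same dimension as $\cW$ form a projective variety. It is invariant under the
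group generated by the triangular substitutions of the $x_v$, the scalings of the
$\bar x_v$, and the scalings of the $r$ coordinates. A connected solvable
algebraic group acting on a nonempty projective variety has a fixed point
\cite[Theorem 10.4]{Borel}. A fixed point $\cW_0$ is spanned by monomials, and
$x_w\mu\in\cW_0$ implies $x_v\mu\in\cW_0$ for $v<w$.

The variety $Y(\cW_0)$ meets the span of the last $j_1$ variables $x_v$. Being
closed and invariant under scalings, it contains one of these variables, say
$x_w$. So there are $R+1$ monomials $\mu_i$ with $x_v\mu_i\in\cW_0$ for all
$v\le w$. Counting as in Lemma~\ref{L:syz}, we get
\[
\dim\cW_0\ge(R+1)(n-j_1+1)-\binom{R+1}2>Rn
\]
for large $n$, a contradiction.

It follows that $c_j=c_{2j}\le R$ for some $j$ between $j_1$ and $j_0=2^Rj_1$. For
a generic pair $\Phi_1,\Phi_2$ of $j$-dimensional subspaces we then have
\[
\cA(\Phi_1)=\cA(\Phi_1+\Phi_2)=\cA(\Phi_2).
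\]
Hence $\cA(\Phi)$ is one and the same space $\cA$ for generic $\Phi$ of dimension
$j$. A generic subspace of larger dimension contains such a $\Phi$, and the
assertion follows.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Put $\Delta=R^3$ and let $j_0$ be given by Lemma~\ref{L:alg}. Throughout, $n$ is
large in terms of $R$ and $\kappa$.

\step{Step 1. Subspaces which control almost all of $V$.} Call a positive
subspace $F$ of dimension $j\ge j_0$ \emph{standard} if \eqref{E:form} holds for
all $x,y$ outside a thin subset of $F$, with some $p+q\le R$. Choose such a
representation with $\rho(F)=p+q$ minimal. The essential spans of $a$ and $b$ are
then $\C^p$ and $\C^q$.

Let $E(F)$ and $\Xi$ be the essential spans of $T$ and $\xi$ on $F$. Since
$\M(F)$ is a Hilbert space, \eqref{E:form} yields a linear surjection
$\phi:E(F)\to\Xi$ which preserves the forms and satisfies $\phi(Tx)=\xi(x)$ for
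generic $x\in F$. Its kernel is an isotropic subspace of $W$, so it has dimension
at most $\kappa$. By Lemma~\ref{L:syz},
\[
-\tbinom R2\le\dim E(F)-\rho(F)j\le\kappa .
\]
Define the \emph{type} of $F$ to be the pair $(\rho(F),\,\dim E(F)-\rho(F)j)$, and
order types lexicographically. There are at most $\nu=R(R^2+\kappa+1)$ types.

By Lemma~\ref{L:syz} and (C), there is a subspace $L\subset F$ with
$\dim L\le\Delta<j$ and
\begin{equation}\label{E:L}
\M(F)\ominus\Xi\subset\M(L).
\end{equation}
Let $j>j_0$, let $z\in F$ be generic and put $H=F\ominus z$. Then $H$ is not
contained in the algebraic set discarded from $F$. So $H$ is standard,
$\rho(H)\le\rho(F)$, and
\begin{equation}\label{E:H}
E(H)\subset\phi^{-1}\bigl(\Xi\cap\M(H)\bigr).
\end{equation}
As $z\notin L$, \eqref{E:L} gives $\Xi+\M(H)=\M(F)$. Hence the right side of
\eqref{E:H} has codimension $\rho(F)$ in $E(F)$. Thus the type of $H$ is at most
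that of $F$, and if the types are equal, then equality holds in \eqref{E:H}.

For $j_0\le j\le j_0+\nu$, let $t_j$ be the least type for which the standard
$j$-dimensional subspaces of that type form a thick family. It exists by
Lemma~\ref{L:local}. Let $j>j_0$. The standard $(j-1)$-dimensional subspaces of
type less than $t_{j-1}$ form a thin family. For generic $F$, the hyperplane
$F\ominus z$ lies outside this family for generic $z\in F$. To see this,
substitute $z=P_Fv$ with a suitable fixed $v$ in a polynomial vanishing on the
family, and clear denominators.

So for a thick family of subspaces $F$ of type $t_j$, the generic hyperplane of
$F$ has a type between $t_{j-1}$ and $t_j$. In particular $t_{j-1}\le t_j$, and
hence $t_{j-1}=t_j$ for some $j$. For this $j$ we obtain a thick family of
standard subspaces $F$ for which \eqref{E:H} is an equality for generic $z$.

Let $F$ belong to this family, let $x\in V$ be generic, and take $z=P_Fx$. Then
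$x\perp H$, so $Tx\perp E(H)$. By the equality in \eqref{E:H}, the functional
$w\mapsto(w,Tx)$ on $E(F)$ factors through $\phi$ and then through
\[
\Xi/(\Xi\cap\M(H))\cong\M(F)/\M(H).
\]
It is therefore represented by a vector of $\M(\C z)$. In other words, there are
functions $a_F:V\to\C^p$ and $b_F:V\to\C^q$ such that, for generic $x\in V$,
\begin{equation}\label{E:allx}
(Tx,w)=\bigl((x\ot a_F(x))\oplus(\bar x\ot b_F(x)),\ \phi(w)\bigr)
\qquad(w\in E(F)).
\end{equation}

\step{Step 2. Removing the dependence on $F$.} Let $\cW\subset\cR(V)$ consist of
the functions $x\mapsto(Tx,w)$, $w\in W$. Write $\ell_y(x)=(x,y)$. By
\eqref{E:L} we have $\M(F\ominus L)\subset\Xi$. So \eqref{E:allx} shows that
$\ell_y\alpha\in\cW$ and $\bar\ell_y\beta\in\cW$ for all $y\in F\ominus L$, all
components $\alpha$ of $a_F$ and all components $\beta$ of $b_F$.

Apply Lemma~\ref{L:alg} to $\cW$ and to its complex conjugate, with
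$\Phi=\{\ell_y:y\in F\}$. The exceptional $F$ form a thin family, which we
discard. We obtain spaces $\cA,\cB\subset\cR(V)$ of dimension at most $R$ which
contain the components of $a_F$ and of $b_F$, respectively, for all remaining
$F$. By \eqref{E:allx}, for generic $y\in F$ the function $x\mapsto(Tx,Ty)$
belongs to $\ell_y\cA+\bar\ell_y\cB$.

Let $G_0$ be the set of all nonzero vectors $y$ obtained in this way. It is
thick. Indeed, a polynomial vanishing on $G_0$ vanishes on a thick family of
subspaces $F$, hence on all positive $j$-dimensional subspaces, and so it is
zero. Choose functions $a',b':V\to\C^R$ whose components span $\cA$ and $\cB$.
There are then functions $a'',b'':G_0\to\C^R$ such that
\begin{equation}\label{E:two}
(Tx,Ty)=(x,y)\la a'(x),a''(y)\ra+(y,x)\la b'(x),b''(y)\ra
\end{equation}
for $y\in G_0$ and $x$ outside a thin set $Z$. One set $Z$ serves for all $y$,
because the differences of the two sides span a finite dimensional space of
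functions of $x$.

\step{Step 3. Positivity.} On $G_0$ put $\tilde a=a'\oplus a''$ and
$\tilde b=b'\oplus b''$, and let $\tilde\xi$ be the corresponding map
\eqref{E:xi}. Let $A,B,\tilde\Xi$ be the essential spans of
$\tilde a,\tilde b,\tilde\xi$. Remove from $G_0$ a thin set containing
$G_0\cap Z$, so that on the remaining set $G$ the three functions take values in
these spaces. By Lemma~\ref{L:syz}, $\tilde\Xi$ has codimension at most
$c=\binom{4R}2$ in
\[
\tilde\M=(V\ot A)\oplus(\bar V\ot B).
\]
Let $u(x)$ and $v(x)$ be the orthogonal projections of $0\oplus a'(x)$ onto $A$
and of $0\oplus b'(x)$ onto $B$. Then \eqref{E:two} becomes
\begin{equation}\label{E:uv}
(Tx,Ty)=\bigl((x\ot u(x))\oplus(\bar x\ot v(x)),\ \tilde\xi(y)\bigr)
\qquad(x\notin Z,\ y\in G).
\end{equation}
For $x\in G$, the vectors $u(x)$ and $v(x)$ depend linearly on $\tilde a(x)$ and
$\tilde b(x)$. So there are operators $Q_1$ on $A$ and $Q_2$ on $B$ such that,
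with $Q=(I\ot Q_1)\oplus(I\ot Q_2)$,
\[
(Tx,Ty)=(Q\tilde\xi(x),\tilde\xi(y))\qquad(x,y\in G).
\]
As the left side is Hermitian, we may replace $Q_1,Q_2$ in this identity by their
self-adjoint parts.

The form $(Q\,\cdot,\cdot)$ has at most $\kappa$ negative squares on $\tilde\Xi$,
hence at most $\kappa+c$ on $\tilde\M$. A negative eigenvalue of $Q_1$ or $Q_2$
would produce at least $n-\kappa$ negative squares. Thus $Q_1,Q_2\ge0$. On $G$ put
\[
a=Q_1^{1/2}\tilde a,\qquad b=Q_2^{1/2}\tilde b,
\]
and identify $\rng Q_1$ and $\rng Q_2$ with $\C^p$ and $\C^q$. Then
\eqref{E:form} holds for $x,y\in G$, and the essential spans of $a,b$ are
$\C^p,\C^q$.

We next extend $a$ and $b$. The functions $y\mapsto(w,Ty)$ on $G$, with $w\in W$,
form a finite dimensional space $\mathcal N$. Those with $w\in T[G]$ form a
subspace of codimension at most $\kappa$, since the radical of $T[G]$ is
isotropic. Each of the latter equals $(\zeta,\tilde\xi(\cdot))$ for some
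$\zeta\in\rng Q$. The map $\zeta\mapsto(\zeta,\tilde\xi(\cdot))$ on $\tilde\M$ has
a kernel of dimension at most $c$. Hence the preimage of $\mathcal N$ under this
map projects along $\rng Q$ onto a subspace of $\ker Q$ of dimension at most
$\kappa+c$. By (C), that subspace lies in $(V_1\ot A)\oplus(\bar V_1\ot B)$ for a
proper subspace $V_1$ of $V$.

It now follows from \eqref{E:uv} that $u(x)\in\rng Q_1$ and $v(x)\in\rng Q_2$
whenever $x\notin Z\cup V_1$. For such $x$ outside $G$, define $a(x)\in\rng Q_1$
and $b(x)\in\rng Q_2$ by $Q_1^{1/2}a(x)=u(x)$ and $Q_2^{1/2}b(x)=v(x)$. Add $V_1$
to $Z$, remove it from $G$, and define $a,b$ arbitrarily on $Z$. Then
\eqref{E:uv} gives \eqref{E:form} for all $x\notin Z$ and $y\in G$.

Finally let $\rho=p+q\le4R$. The vectors of $G$ are positive, so $\rho\ge1$ by
\eqref{E:hyp}. By Lemma~\ref{L:syz}, the span of $\xi(G)$ has codimension at most
$\binom\rho2$ in the nondegenerate space $\M(V)$. The form on this span therefore
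has rank at least $\rho n-2\binom\rho2$, and at least $\rho n-\binom\rho2$ if $V$
is a Hilbert space. By \eqref{E:form} this rank is at most $m$. Since $m\le Rn$
and $n$ is large, we also obtain $\rho\le R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:gap}]
Apply the Main Theorem with $R=2$. The bounds on $m$ force $p+q=1$. We treat the
case $p=1$. In the case $q=1$ the argument is the same, with a conjugate-linear
$U$.

By \eqref{E:hyp}, the scalar function $a$ has no zeros on $G$. Choose a basis
$y_1,\dots,y_n$ of $V$ in $G$ and define a linear operator by $Uy_i=Ty_i/a(y_i)$.
By \eqref{E:form}, $U$ is an isometry and $Tx-a(x)Ux\perp\rng U$ for $x\notin Z$.
We may assume that $Z$ is the zero set of a nonzero polynomial $\Theta$.

Since $V$ and $W$ have the same index, $(\rng U)^\perp$ is a Hilbert space of
dimension $m-n$. For every $x$ write $Tx=Uz(x)+g(x)$ with $g(x)\perp\rng U$. Let
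$S$ be the set of nonzero $x$ with $z(x)\in\C x$. It contains all nonzero vectors
outside $Z$. If $x,y\in S$ are orthogonal, then $g(x)\perp g(y)$. So among any
$m-n+1$ mutually orthogonal vectors of $S$ there is one at which $g$ vanishes.

We claim that a nonzero vector $x$ belongs to $S$ as soon as the generic vector of
$x^\perp$ does. Suppose that $z(x)\notin\C x$. Then the generic vector of
$x^\perp$ lies in $S$ and is not orthogonal to $z(x)$. We can find $m-n+1$
mutually orthogonal vectors with both properties, as follows.

If $(x,x)\ne0$, put $V_0=x^\perp$. If $(x,x)=0$, write $x^\perp=V_0\oplus\C x$.
In both cases $V_0$ is nondegenerate. Its dimension is $n-1$ in the first case
and $n-2$ in the second, which occurs only for $\kappa>0$. So
$\dim V_0\ge m-n+1$. Take an orthogonal basis $e_i$ of $V_0$ and consider the
mutually orthogonal vectors $\lambda_iAe_i+\mu_ix$. Here $A$ is a unitary operator
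of $V_0$, $\lambda_i\ne0$, and $\mu_i=0$ in the first case. The parameters range
over a connected manifold, and each of the vectors sweeps out a set with nonempty
interior in $x^\perp$. Thus for generic parameters all of them avoid a given thin
set.

One of the vectors $y$ so obtained has $g(y)=0$. Then $Ty$ is a nonzero multiple
of $Uy$, and $(Tx,Ty)$ is a nonzero multiple of $(z(x),y)\ne0$. This contradicts
$x\perp y$ and proves the claim.

By the claim, $S$ contains every $y\ne0$ with $y^\perp\not\subset Z$. The
remaining nonzero $y$ are those with $\Theta((w,y)v-(v,y)w)=0$ for all
$v,w\in V$, which is an algebraic condition on $y$. It does not hold on the whole
of any hyperplane $x^\perp$: take $v\notin Z$ and a nonzero $y$ orthogonal to both
$x$ and $v$. So the generic vector of every hyperplane lies in $S$. A second
application of the claim shows that $S$ contains all nonzero vectors. This proves
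\eqref{E:split} and the assertion about orthogonal bases.

The set where $g=0$ meets every orthogonal basis, so it is thick. Let $U'$ be
another isometry as in \eqref{E:split}, and write $U=U'A+B$ with
$\rng B\perp\rng U'$. The operator $A$ is linear or conjugate-linear, and
$Ax\in\C x$ on a thick set, hence everywhere. So $A=\lambda I$, where $\lambda=0$
in the conjugate-linear case. Then $(Bx,Bx)=(1-|\lambda|^2)(x,x)$ for all $x$.
Since $B$ has rank less than $n$ and maps into a Hilbert space, we get
$|\lambda|=1$ and $B=0$. This proves uniqueness.

To see that the bounds are sharp we use Whitney's map, well known in CR geometry.
Let $V=\C^n$ with the form $\varepsilon x_1\bar y_1+\sum_{i\ge2}x_i\bar y_i$, where
$\varepsilon=\pm1$. Put
\[
Tx=x\ot(x_1,x_2)\quad\text{if $x_1\ne0$ or $x_2\ne0$},\qquad
Tx=x\ot(1,0)\quad\text{otherwise}.
\]
This defines a ray transformation satisfying \eqref{E:hyp}. Its values lie in the
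hyperplane $\Xi=\{w\in V\ot\C^2:w_{12}=w_{21}\}$, and the vectors
$x\ot(x_1,x_2)$ already span $\Xi$.

If $\varepsilon=1$, then $W=\Xi$ is a Hilbert space of dimension $2n-1$. If
$\varepsilon=-1$, the radical of $\Xi$ is spanned by a tensor of rank two. We then
let $W$ be the quotient by the radical, which has dimension $2n-2$ and index 1.
In both cases $m-n<n$. If \eqref{E:split} held, then $g$ would vanish on a thick
set, as above. The polynomial map $x\mapsto x\ot(x_1,x_2)$ would then take all its
values in $\rng U$. This is impossible, since these values span $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:eta}]
We repeat Steps 1 and 2 of the proof of Lemma~\ref{L:local}, now admitting all
systems for the form $(\cdot,\cdot)_\eta$, and putting $\kappa=0$ in the choice of
the constants. The words thick and thin are to be read as nonempty and empty, and
every system counts as free. There are no $0$-systems, because $T$ preserves
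non-orthogonality. To start the argument, apply Lemma~\ref{L:extract} to a basis
of $V$ and its dual basis; this gives an $\lfloor R\rfloor$-system of the required
length.

We obtain an integer $1\le\rho\le R$ and subspaces $C,C'$ of dimension $k\ge j$ in
duality, in which every dual pair is strong. Hence $\cE(x)\subset X_0$ and
$\cF(y)\subset Y_0$ are defined for all nonzero $x\in C$ and $y\in C'$. They are
orthogonal if $(x,y)_\eta=0$ and in duality otherwise. What remains is the
classical coordinatization argument of von Staudt and von Neumann \cite{vN}.

Identify $y\in C'$ with the functional $f=(\cdot,y)_\eta$ on $C$, and $Y_0$ with
the dual of $X_0$. For dual bases $e_i,e_i^*$ we have the dual decompositions
$X_0=\bigoplus\cE(e_i)$ and $Y_0=\bigoplus\cF(e_i^*)$. By \eqref{E:EF}, the $i$th
coordinate map on $\cE(x)$ is bijective if $x_i\ne0$ and zero if $x_i=0$. The
same is true for $\cF(f)$. So we can identify each $\cE(e_i)$ with the columns
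$\K^\rho$ in such a way that $\cE(e_1+\dots+e_k)$ is the diagonal.

For $i\ne l$ and $\lambda\in\K$ there is a matrix $\sigma_{il}(\lambda)$ such that
$\cF(\lambda e_i^*-e_l^*)$ consists of the functionals
$w\mapsto\beta(\sigma_{il}(\lambda)w_i-w_l)$, where $\beta$ is any row. Thus
\[
w\in\cE(x),\quad x_l=\lambda x_i\quad\Longrightarrow\quad
w_l=\sigma_{il}(\lambda)w_i .
\]
It follows that $\sigma_{il}(0)=0$, $\sigma_{il}(1)=I$, and
$\sigma_{ir}(\mu\lambda)=\sigma_{lr}(\mu)\sigma_{il}(\lambda)$ for distinct
$i,l,r$. Setting $\lambda=1$ or $\mu=1$, we see that all $\sigma_{il}$ are one
multiplicative function $\sigma$, and that
\[
\cE(x)=\{(\sigma(x_1)a,\dots,\sigma(x_k)a):a\in\K^\rho\}.
\]
The space $\cF(e_1^*+e_2^*-e_3^*)$ annihilates $\cE(e_1+e_3)$ and $\cE(e_2+e_3)$.
So it consists of the functionals $w\mapsto\beta(w_1+w_2-w_3)$. Testing these on
$\cE(\lambda e_1+\mu e_2+(\lambda+\mu)e_3)$ shows that $\sigma$ is additive.

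Hence $\sigma$ is a unital ring homomorphism, and $\cF(f)$, which annihilates all
$\cE(x)$ with $f(x)=0$, consists of the functionals
$w\mapsto\beta\sum_i\sigma(f_i)w_i$. Since $\pi Tx\in\cE(x)$ and
$\pi'Ty\in\cF(y)$, formula \eqref{E:pi} gives
\[
(Tx,Ty)_{\eta'}=\beta(y)\,\sigma\bigl((x,y)_\eta\bigr)\,a(x)
\qquad(x\in C,\ y\in C')
\]
for suitable columns $a(x)$ and rows $\beta(y)$. It remains to restrict to the
spans of $e_1,\dots,e_j$ and $e_1^*,\dots,e_j^*$.
\end{proof}

\end{document}
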